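\documentclass[aps,prl,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bn}{\boldsymbol n}

\begin{document}

\title{Level sets stay connected below the reach of very persistent random walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinitely persistent walker on an energy level of a mixed spherical spin
glass has been observed to lose ergodicity at the threshold energy, and typical
configurations were conjectured to become disconnected at the same level. We
prove that they do not. In every mixed model obeying a standard convexity
condition, including the $3+4$ and $3+5$ models, one connected component carries
all but an exponentially small fraction of the microcanonical measure down to an
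explicit energy strictly below the threshold. We also derive from the dynamical
mean-field equations, assuming the usual ordering of effective temperatures,
that the walker cannot pass the threshold. It therefore stops before the
topological transition.
\end{abstract}

\maketitle

\paragraph{Introduction.}

Slow dynamics in high dimensions is often explained through the shape of energy
level sets. In mean-field glasses the explanation centers on the threshold
energy $E_\text{th}$, where minima come to outnumber saddles. The threshold is
pictured as a percolation point: relaxation proceeds through connected channels
above it and stalls when they close \cite{CK93,KL96}. In mixed spherical models,
minima and saddles coexist over a range of energies \cite{FFR20}, and it is not
clear that this picture is right.

Kent-Dobias posed the question sharply, asking at what energy $E_\text{top}$
typical points of a level set stop belonging to the same connected component
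\cite{KD26}. He studied persistent random walkers confined to the level set. At
infinite persistence their ergodicity-breaking energy $E_\text{erg}$ equals
$E_\text{th}$, exactly in the 2-spin model and numerically in three others. He
conjectured that $E_\text{erg}=E_\text{top}$ in general, and concluded that
$E_\text{top}=E_\text{th}$ in the mixed models he examined. Later work on finite
persistence builds on this correspondence \cite{Li26}. Gradient flow is also now
predicted to end at $E_\text{th}$ in these models \cite{Lang26}.

Here we treat the topology directly, and find that the conclusion is false. For a
large class of mixed models, including those of Ref.~\cite{KD26}, we prove that
$E_\text{top}<E_\text{th}$ by constructing paths between typical points. We then
derive $E_\text{erg}\geq E_\text{th}$ for general mixtures. The first result is a
theorem. The second is a mean-field derivation that rests on one standard
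hypothesis.

Earlier geometric results concern special points or short distances. Hessian
descent builds branching trees of configurations down to the algorithmic energy
$E_\text{alg}$ \cite{Subag21,HS25}, but does not say whether typical points are
attached to them. Saddles close to a given minimum have been counted
\cite{RBC19,KD24}, and the interpolating paths studied between distant deep
minima of the pure 3-spin model rise above the threshold \cite{PBR24}. Our proof
borrows Subag's Hessian descent \cite{Subag21} and his description of states
through many replicas \cite{SubagFEL}. It also uses topological trivialization
\cite{Fyodorov,BCNS}, and the idea of exhausting an external field before
descending along the Hessian \cite{Sellke}.

\paragraph{The model.}

We scale configurations to the unit sphere and write $h=H/N$ for the energy
density. It is a centered Gaussian polynomial on $\mathbb R^N$ with
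\begin{equation}
  \overline{h(\bx)h(\bx')}=\frac1Nf(\bx\cdot\bx'),
  \qquad f(r)=\sum_{p\geq2}\gamma_p^2r^p .
\end{equation}
The sum is finite, and the model is mixed if it has at least two terms. The
microcanonical measure is proportional to $\delta(h(\bx)-E)\,d\bx$, with $d\bx$
the uniform probability measure on the sphere. For $0<r\leq1$ define
\begin{gather}
  \chi(r)=\frac1{\sqrt{f''(r)}},\quad
  w(r)=\frac{rf''(r)}{f'(r)}-1,\quad
  y(r)=\frac{w\chi}r,\\
  I(r)=\int_r^1\!\sqrt{f''},\qquad K(r)=\chi f'+yf+I .
\end{gather}
Then $E_\text{th}=-K(1)$ and $E_\text{alg}=-I(0)=-K(0^+)$.

We assume that $\chi$ is convex on $(0,1]$, the standard sufficient condition
for at most one step of replica symmetry breaking (RSB) \cite{Talagrand}. It
reads $3\langle k\rangle^2\geq2\langle k(k-1)\rangle$, where $k=p-2$ is averaged
with weights $p(p-1)\gamma_p^2r^p$. If $1\leq k\leq6$, then
$2\langle k(k-1)\rangle\leq12\langle k\rangle-12\leq3\langle k\rangle^2$. The
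class therefore contains every mixture of degrees between 3 and 8. It also
contains every small perturbation of a pure model with $p\geq3$ by higher
degrees. Our main result is the following.

\begin{theorem}
Let $f$ be mixed, with $\chi$ convex. There is an energy $E_*<E_\mathrm{th}$,
defined by \eqref{eq:critRS} and \eqref{eq:critRSB} below, with the following
property. For each $E\in(E_*,0)$ there is $c>0$ such that, for large $N$ and with
probability at least $1-e^{-cN}$, a single path-connected component of the level
set $\{h=E\}$ has microcanonical measure at least $1-e^{-cN}$.
\end{theorem}

We describe the construction next. The proof is in the end matter.

\paragraph{Paths through the interior.}

Every point inside the sphere, at squared radius $r$, has many directions of
curvature close to $-2\sqrt{f''(r)}$. Following them outward lowers the energy
by $I(r)$ \cite{Subag21}. The energy reachable from $\bx$ in this way is
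\begin{equation}
  \Psi(\bx)=h(\bx)-I(|\bx|^2).
\end{equation}
These outward moves can be made continuously along a whole path. Two
configurations are therefore connected below energy $E$ if each can be joined to
the origin by a path on which $\Psi<E$. At the origin, $\Psi=E_\text{alg}$.

To travel from a unit vector $\bz$ to the origin we pass through the bands
\begin{equation}
  \mathcal B_t=\{t\bz+\bu:\ \bu\perp\bz,\ |\bu|^2=s(t)-t^2\},
\end{equation}
with $t$ decreasing from 1 to 0. Their squared radius $s(t)\in[t^2,1]$ solves
\begin{equation}\label{eq:s}
  (s-t^2)f''(s)=f'(s)-\kappa(t),\qquad \kappa(t)=\frac{f'(t)^2}{f'(1)} .
\end{equation}
Each band carries a spherical spin glass in a random field, and $\kappa$ is the
field variance lost when $\bz$ is a stationary point. Equation~\eqref{eq:s}
selects the widest band whose landscape is still topologically trivial, so that
all its local minima have the same energy. We can then move from band to band by
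simple descent. If the radial energy profile is $h(t\bz)=-a(t)$, the resulting
path has $\Psi\leq-a(t)-B(t)$, where
\begin{equation}
  B(t)=\sqrt{(s-t^2)\,[f'(s)-\kappa]}+I(s).
\end{equation}

A threshold state has $a(t)=\chi(1)tf'(t)+y(1)f(t)$. Let $G=a+B$ for this
profile. Two monotonicity properties drive the result: $G$ is nonincreasing and
$K$ is strictly decreasing. Since $G(1)=K(1)$, the first says that a threshold
state reaches the origin without climbing above $E_\text{th}$. The second says
that a threshold state of any smaller sphere does so with energy to spare. In
pure models $K$ is constant and this margin vanishes.

\paragraph{Paths from typical points.}

Typical points at energy $E$ are equilibrium configurations at the corresponding
inverse temperature $\beta$. If $\beta$ is at most the static transition value
$\beta_c$, then $E=-\beta f(1)$ and their profile is $a=\beta f$. They reach the
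origin provided that
\begin{equation}\label{eq:critRS}
  \beta f(t)+B(t)>|E|\quad\text{for }0\leq t<1 .
\end{equation}
If $\beta>\beta_c$, equilibrium has one-step RSB with self-overlap $q$ and Parisi
parameter $m$. A typical point then lies near a center of squared radius $q$,
which is a ground state of the model $f_q(r)=f(qr)$. The path goes straight to
this center and continues through its bands. It succeeds provided that
\begin{equation}\label{eq:critRSB}
  \min_{0\leq t\leq1}\big[\chi_0tf_q'(t)+y_0f_q(t)+B_q(t)\big]+I(q)>|E| ,
\end{equation}
where $\chi_0=\beta(1-q)/q$, $y_0=\beta m$, and $B_q$ is $B$ for the model $f_q$.

We define $E_*$ as the lowest energy above which the applicable criterion always
holds. Setting $t=0$ shows that $E_*\geq E_\text{alg}$. Ground states have deeper
profiles than threshold states, so the left side of \eqref{eq:critRSB} is at
least $K(q)>|E_\text{th}|$. The analogous comparison for \eqref{eq:critRS} is
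also strict, and so $E_*<E_\text{th}$. Table~\ref{tab} shows that, in the mixed
models of Ref.~\cite{KD26}, typical points stay connected through most of the
interval between $E_\text{th}$ and $E_\text{alg}$.

\begin{table}
\caption{Energies for $f(r)=\frac14(r^p+r^s)$. The values of $E_*$ are
approximate hand evaluations of \eqref{eq:critRSB}, with $q\simeq0.98$ in both
cases. The theorem does not rely on them.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$p+s$ & $E_\text{th}$ & $E_*$ & $E_\text{alg}$\\ \hline
$3+4$ & $-1.195$ & $-1.201$ & $-1.202$\\
$3+5$ & $-1.226$ & $-1.240$ & $-1.245$
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{The persistent walker.}

The walker of Ref.~\cite{KD26} has persistence time $\tau_0$ and is held on its
level by a force $-\beta_\text w\nabla H$. After rescaling time by
$\beta_\text w$, it follows gradient flow on the sphere with noise of covariance
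$\Gamma(\tau)=\Delta e^{-|\tau|/\tau_p}$, where
$\Delta=1/(\beta_\text w^2\tau_0)$ and $\tau_p=\beta_\text w\tau_0$. In a
stationary ergodic state, the correlation $C$, response $R$ and radial force
$\mu$ obey
\begin{align}
  E&=-\int_0^\infty\! f'(C)R\,d\tau,\label{eq:E}\\
  \mu&=\int_0^\infty\!\big[Cf''(C)+f'(C)+\Gamma\big]R\,d\tau,\label{eq:mu}\\
  \dot R&=-\mu R+[f''(C)R]*R,\qquad R(0^+)=1,\label{eq:R}
\end{align}
where $*$ is convolution. Equation~\eqref{eq:mu} is the equation for $C$ at
$\tau=0$.

Let $\tau_p\to\infty$ at fixed $\Delta$. On microscopic times the noise is frozen
and $C=1$. By \eqref{eq:R}, the response accumulated on these times is some
$\chi_1\leq\chi(1)$ with $\mu=\chi_1f''(1)+1/\chi_1$. On longer times we write
the response as $R_\text s=-X(C)\dot C$. Our hypothesis is that the inverse
effective temperature $X\geq0$ is nondecreasing in $C$, so that slower degrees of
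freedom are never colder. This is the standard scenario for weakly driven glasses
\cite{CK00,BBK00}, and it holds for the aging solutions of Ref.~\cite{Lang26}.

The slow part of \eqref{eq:R} is
\begin{equation}
  \big[\chi_1^{-1}-\chi_1f''(C)\big]R_\text s=[f''(C)R_\text s]*R_\text s .
\end{equation}
If $\chi_1<\chi(1)$, the bracket on the left is bounded away from zero and
$R_\text s=0$. In that case $|E|=\chi_1f'(1)<|E_\text{th}|$. Otherwise the state
is marginal, $\mu=2\sqrt{f''(1)}$, and \eqref{eq:E} and \eqref{eq:mu} become
\begin{align}
  |E|&=\chi(1)f'(1)+\int_0^1\! f'(r)X(r)\,dr,\\
  y(1)f'(1)&=\int_0^1\![rf'(r)]'X(r)\,dr+\int_0^\infty\!\Gamma R\,d\tau .
\end{align}
A nondecreasing $X$ is a positive superposition of steps. A step at $q_0$
contributes to the two integrals over $r$ in the ratio
\begin{equation}
  \frac{f(1)-f(q_0)}{f'(1)-q_0f'(q_0)}\leq\frac{f(1)}{f'(1)},
\end{equation}
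because $rf'(r)/f(r)$ is nondecreasing. Hence, for every mixture,
\begin{equation}\label{eq:walker}
  E\geq E_\text{th}+\frac{f(1)}{f'(1)}\int_0^\infty\!\Gamma R\,d\tau ,
\end{equation}
and in either case $E_\text{erg}\geq E_\text{th}$.

The usual solution with one effective temperature saturates \eqref{eq:walker} as
$\Delta\to0$. If it relaxes on times much shorter than $\tau_p$, the integral
equals $\Delta[\chi(1)+y(1)]$ to leading order, and
\begin{equation}
  E\simeq E_\text{th}+\frac{f(1)\sqrt{f''(1)}}{f'(1)^2}\,
  \frac1{\beta_\text w^2\tau_0}.
\end{equation}
This gives the amplitude of the inverse-square law seen numerically in
Ref.~\cite{KD26}, and reproduces the exact coefficient $\frac12$ of the 2-spin
model. It also accounts for the limit $\mu\to2\sqrt{f''(1)}$ reported there.

\paragraph{Conclusions.}

In mixed models with convex $\chi$ we have found
\begin{equation}
  E_\text{top}\leq E_*<E_\text{th}\leq E_\text{erg}.
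\end{equation}
The first two inequalities are proved. The last follows from the ordering of
effective temperatures, and agrees with the numerical solutions of
Ref.~\cite{KD26} for the $3+4$ and $3+5$ models. Infinite persistence therefore
does not locate the topological transition. The walker stops while almost the
whole level set is still one component. Given the prediction of
Ref.~\cite{Lang26}, so does gradient flow in these two models.

Our bound is one-sided. We have not determined $E_\text{top}$, and better paths
may lower $E_*$. Nor do we contradict the conjecture for pure models, where our
margin vanishes. Locating the transition will require matching lower bounds on
the barriers between typical states.

\onecolumngrid
\section{End Matter}
\twocolumngrid

\paragraph{Standard results.}

``W.h.p.'' means with probability at least $1-e^{-cN}$ for large $N$, where $c>0$
may depend on fixed parameters. We use four published results.

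(i) W.h.p.\ the first three derivatives of $h$ are bounded, independently of $N$,
on any fixed ball. For each $\delta>0$, w.h.p.\ every nonzero $\bx$ in the unit
ball has an orthogonal subspace, of dimension proportional to $N$, on which the
Hessian is at most $-2\sqrt{f''(|\bx|^2)}+\delta$ \cite{Subag21}.

(ii) The free energy $N^{-1}\log\int e^{-\beta Nh}d\bx$ is w.h.p.\ within any
fixed $\delta$ of
\begin{equation}\label{eq:CS}
  F(\beta)=\min_\zeta\frac\beta2\int_0^1
  \Big[\phi f''+\frac1\phi-\frac1{\beta(1-r)}\Big]dr ,
\end{equation}
where $\zeta$ is a probability measure on $[0,1]$ and
$\phi(r)=\beta\int_r^1\zeta([0,r'])dr'$. The function $F$ is differentiable
\cite{CS92,Talagrand,Chen13}. For mixed $f$ with convex $\chi$, the minimizer is
$\delta_0$ if $\beta\leq\beta_c$. Otherwise it is $m\delta_0+(1-m)\delta_q$ with
$0<m,q<1$ \cite{Talagrand,CP17}. The ground state energy is at most
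$E_\text{alg}$ \cite{Subag21}, so every $E\in(E_\text{alg},0)$ equals
$-F'(\beta)$ for some $\beta$.

(iii) For any positive, nonincreasing, concave $\ell$ on $[0,1]$ and any
$\delta>0$, w.h.p.\ $h(\bx)\geq-\mathcal E(|\bx|^2)-\delta$ throughout the unit
ball, where $\mathcal E(r)=\frac12\int_0^r(\ell f''+1/\ell)$. This is the
zero-temperature form of \eqref{eq:CS} applied at each radius
\cite{ChenSen,JT17}.

(iv) Let $g$ be a mixture that is not a monomial, possibly with a linear term. By
the Kac--Rice formula \cite{ABA13,BSZ20,BCNS}, the mean number of stationary
points with depth $a=-h$ and radial force $\mu=-\bx\cdot\nabla h$ is
$e^{N\Sigma+o(N)}$, where
\begin{gather}
  \Sigma=\tfrac12\log\frac e{g'}+\!\int\!\log|\mu-x|\,\varrho(dx)
  -\tfrac12(a,\mu)M^{-1}(a,\mu)^T,\notag\\
  M=\begin{pmatrix}g&g'\\ g'&g'+g''\end{pmatrix}.
\end{gather}
Here $g,g',g''$ are evaluated at 1, and $\varrho$ is the semicircle law of radius
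$2\sqrt{g''}$. The Hessian is a GOE matrix with this spectrum, shifted by $\mu$,
so w.h.p.\ local minima have $\mu\geq2\sqrt{g''}-\delta$. The second moment of
its determinant is $e^{o(N)}$ times the squared mean modulus. By Cauchy--Schwarz,
counting only points where an event of conditional probability $e^{-cN}$ occurs
therefore lowers $\Sigma$ by at least $c/2$.

\paragraph{The equilibrium solution.}

For $\beta>\beta_c$, the minimizing $\phi$ equals
$\ell(r)=\beta(1-q)+\beta m(q-r)$ on $[0,q]$. We extend this line to $[0,1]$ and
use it in (iii). Stationarity in $m$ and $q$ says that $f''-\ell^{-2}$ is
orthogonal to affine functions on $[0,q]$. Explicitly, with $g=f_q$,
\begin{equation}\label{eq:1rsb}
  g'\chi_0(\chi_0+y_0)=1,\quad
  y_0^2g=\log\Big(1+\frac{y_0}{\chi_0}\Big)-\frac{y_0}{\chi_0+y_0}.
\end{equation}
Orthogonality also gives $\mathcal E(q)=a_0:=\chi_0g'+y_0g$. It forces the convex
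function $\chi-\ell$ to change sign twice in $(0,q)$, and hence
\begin{equation}\label{eq:stable}
  \chi>\ell\geq\beta(1-r),\quad\chi'\geq-\beta m\qquad(q\leq r\leq1).
\end{equation}
In particular $\chi_0<g''(1)^{-1/2}$. The first relation in \eqref{eq:1rsb} gives
$q/(1-q)\leq\beta^2f'(1)$.

\paragraph{Three inequalities.}

\begin{lemma}\label{lem:mono}
$K$ is strictly decreasing, $G$ is nonincreasing, and $E_*<E_\mathrm{th}$.
\end{lemma}

\begin{proof}
Let $P=rf'/f$ and $\lambda=-\chi'/y$. The functions $P$ and $w+2$ are the mean
degrees under the weights $\gamma_p^2r^p$ and $p\gamma_p^2r^p$. In a mixed model
both have positive derivative, and $2<P<w+2$. The definition of $y$ is equivalent
to $f'=r/[\chi(\chi+ry)]$. Since $\chi$ is convex and not affine, comparison with
its tangent at $r$ gives $f'(r)=\int_0^r\chi^{-2}<r/[\chi(\chi-r\chi')]$. Thus
$0<\lambda<1$. Differentiation gives $y'=-(w+2)(\chi'+y)/r$, and then
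\begin{equation}
  K'=-(1-\lambda)(w+2-P)\,\frac{yf}r<0 .
\end{equation}

Next fix $0<t<1$ and put $v=f'(t)/f'(1)$. The function
$D(s)=(s-t^2)f''(s)-f'(s)+\kappa$ increases for $s\geq t^2$. Cauchy--Schwarz
gives $D(t^2)<0$. Jensen's inequality gives $v\geq t^{1+w(1)}$, so
$1-v^2\leq[1+w(1)](1-t^2)$ and $D(1)\geq0$. Hence \eqref{eq:s} has a unique root
in $(t^2,1]$. It extends continuously to $s(0)=0$ and $s(1)=1$. The expression
for $B$ is stationary in $s$ at the root. Using
$[\chi(1)+y(1)]f'(1)=1/\chi(1)$, we find the factorization
\begin{equation}
  G'(t)=\big[t\chi(1)-v\chi(s)\big]
  \Big[f''(t)-\frac1{\chi(1)\chi(s)}\Big].
\end{equation}
The second factor is nonpositive, because
$f''(t)^2\leq f''(1)f''(t^2)\leq f''(1)f''(s)$.

Suppose the first factor is negative. Since $t/v\geq1$, some $r\in(s,1]$ then has
$\chi(r)=\chi(1)t/v$. Define $\sigma>0$ by
\begin{equation}
  \sigma(r)^2=\frac{r-f'(r)/f''(r)}{1-f'(1)/f''(1)} .
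\end{equation}
The inequality $D(r)>0$ reads $\sigma(r)>t$. Differentiation gives
$d\log\sigma=\lambda\,d\log r$ and $-d\log\chi=w\,d\log\sigma$. The first
identity implies $\sigma(r')\geq r'$ on $(0,1]$. As $w$ is positive and
increasing,
\begin{equation}
  \log\frac tv=\int_r^1\! w(r')\,d\log\sigma(r')
  <\int_t^1\! w(\sigma)\frac{d\sigma}\sigma=\log\frac tv ,
\end{equation}
a contradiction. Thus $G'\leq0$, with $G(1)=K(1)$ and $G(0)=K(0^+)>K(1)$.

It remains to check the criteria. At $\beta=K(1)/f(1)$,
\begin{multline}
  \beta f(t)+B(t)-\beta f(1)\\
  =\chi(1)f(t)[P(1)-P(t)]+G(t)-G(1).
\end{multline}
This is at least $c(1-t)$ for some $c>0$. Therefore \eqref{eq:critRS} holds at
this $\beta$, at all smaller $\beta$, and at slightly larger $\beta$.

For \eqref{eq:critRSB}, work in the model $g=f_q$, which satisfies our
assumptions, and eliminate $y_0=1/(\chi_0g'(1))-\chi_0$. The profile
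$\chi_0tg'(t)+y_0g(t)$ then has $\chi_0$-derivative
$g(t)[P(t)-1-1/(\chi_0^2g'(1))]$. For $\chi_0\leq g''(1)^{-1/2}$ this is at most
$g(t)[P(1)-2-w(1)]\leq0$. The profile therefore dominates the threshold profile
of $g$, and the left side of \eqref{eq:critRSB} is at least $K(q)$. For $E$ above
any fixed level in $(E_\text{alg},E_\text{th})$, $\beta$ is bounded and $q$ stays
away from 1. So $K(q)$ exceeds $|E_\text{th}|$ by a fixed amount.
\end{proof}

The third inequality controls the segment from a typical point to its center. Let
$\tilde f(t)=f(q+(1-q)t)-f(q)-(1-q)tf'(q)$.

\begin{lemma}\label{lem:segment}
If $\beta>\beta_c$ and $0\leq t<1$, then
$I(q+(1-q)t^2)>\beta[\tilde f(1)-\tilde f(t)]$.
\end{lemma}

\begin{proof}
Both sides vanish at $t=1$. It suffices to show that
$\beta\tilde f'(t)<2t\sqrt{\tilde f''(t^2)}$ on $(0,1)$. Put
$\psi=(\beta^2\tilde f'')^{-1/2}$ and $A=\psi(t^2)$. The claim becomes
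$A\int_0^t\psi^{-2}<2t$. By \eqref{eq:stable}, $\psi(0)\geq1$ and
$-1\leq\psi'\leq0$, so $A\geq1-t^2$. On $[t^2,t]$ we have
$\psi(r)\geq A-(r-t^2)$, which gives
\begin{equation}
  A\int_{t^2}^t\psi^{-2}\leq\frac{t-t^2}{A-(t-t^2)}\leq\frac{t(1-t^2)}A .
\end{equation}
On $[0,t^2]$ we have $\psi(r)\geq\max(A,1-r)$. If $A>1$, the total is below
$t^2+t<2t$. If $A\leq1$, this interval contributes at most $2-A-(1-t^2)/A$. The
total is then at most
$2-A-(1-t)(1-t^2)/A\leq2-2(1-t)\sqrt{1+t}<2t$.
\end{proof}

\paragraph{Lifting paths to the sphere.}

\begin{lemma}\label{lem:lift}
For each $\epsilon>0$, w.h.p.\ any two points of the sphere joined by a path in
the ball with $\Psi\leq E$ are joined by a path on the sphere with
$h\leq E+\epsilon$.
\end{lemma}

\begin{proof}
Fix a small $\delta$. Cut the path into short pieces with base points $\bx_j$; if
a base point is the origin, use a nearby point instead. Successively choose unit
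vectors $\bn_j$ in the subspace given by (i) at $\bx_j$, orthogonal to
$\nabla h(\bx_j)$, $\bn_{j-1}$ and $\nabla^2h(\bx_j)\bn_{j-1}$. Rotate from
$\bn_{j-1}$ to $\bn_j$ along the $j$th piece. For short enough pieces this gives
a continuous unit vector $\bn$ along the path with $|\bn\cdot\bx|\leq\delta$,
$|\bn\cdot\nabla h|\leq\delta$ and
$\bn^T\nabla^2h\,\bn\leq-2\sqrt{f''(r)}+2\delta$, where $r=|\bx|^2$.

Displace each point by $\sqrt{\delta(1-r)}\,\bn$, projecting back to the ball if
necessary. The endpoints do not move. Up to $O(\delta^{3/2})$, the gap $1-r$ is
multiplied by $1-\delta$, the energy falls by at least
$\delta(1-r)\sqrt{f''(r)}$, and $I$ falls by this amount. So $\Psi$ rises by at
most $O(\delta^{3/2})$. After $\delta^{-1}\log\delta^{-1}$ repetitions the path
is within $O(\delta^{1/2})$ of the sphere, and $\Psi$ has risen by at most
$O(\delta^{1/2}\log\delta^{-1})$. A radial projection completes the proof.
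\end{proof}

The lift costs a little energy, which the gradient at the endpoints can repay.
Let $\bx$ be on the sphere, with $h(\bx)\leq E$ and tangential gradient at least
$b$ in norm. An \emph{escape path} joins $\bx$ to the origin within the ball,
with $\Psi\leq E+b\rho/4$ within distance $\rho$ of $\bx$ and $\Psi\leq E-d$
elsewhere.

\begin{lemma}\label{lem:escape}
Given $b>0$ there is $\rho>0$ such that, for each $d>0$, w.h.p.\ all points with
an escape path lie in one component of $\{h\leq E\}$ on the sphere.
\end{lemma}

\begin{proof}
Consider rotations in the plane of $\bx$ and its tangential gradient, in the
descending direction. They preserve $I(|\bx'|^2)$. By (i), for small $\rho$ and
angles up to $\rho$, they lower $h$ at rate at least $b/2$ at all points within
$2\rho$ of $\bx$. Rotate each point $\bx'$ of the path by the angle
$\min\{\rho,(2\rho-|\bx'-\bx|)_+\}$. The new path has
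$\Psi\leq E-\min(d,b\rho/4)$ throughout, and its start is joined to $\bx$ by a
descending arc. Concatenate two such paths at the origin and apply
Lemma~\ref{lem:lift}.
\end{proof}

\paragraph{Following minima through the bands.}

Suppose a mixture $g$ satisfies \eqref{eq:1rsb} with $y_0\geq0$ and
$0<\chi_0\leq g''(1)^{-1/2}$, and set $(a_0,\mu_0)=(y_0,\chi_0)M$. Then
$\mu_0=\chi_0g''+1/\chi_0$. The logarithmic integral in $\Sigma$ is concave for
$\mu\geq2\sqrt{g''}$. At $\mu_0$ it has value $\frac12\chi_0^2g''-\log\chi_0$ and
slope $\chi_0$. Substitution shows that $\Sigma$ vanishes at $(a_0,\mu_0)$, with
gradient $(-y_0,0)$. Hence, for $\mu\geq2\sqrt{g''}$,
\begin{equation}\label{eq:concave}
  \Sigma\leq-y_0(a-a_0)-c\,|(a,\mu)-(a_0,\mu_0)|^2 .
\end{equation}
If $g'\geq g''$ we may take $y_0=0$ and $\chi_0=1/\sqrt{g'}$. Then w.h.p.\ every
local minimum has depth arbitrarily close to $\sqrt{g'}$.

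Fix a profile $a(t)$, a tolerance $\epsilon$, and a fine grid in $(0,1]$
containing 1. Call $\bz$ \emph{good} if, for each grid value $t$, every local
minimum of $h$ on $\mathcal B_t$ has $\Psi\leq-a(t)-B(t)+\epsilon$. Starting at a
good point, move straight to the next band at fixed direction of $\bu$, descend
within that band to a local minimum, and repeat. Finish with a short segment to
the origin. By (i) and the continuity of $s$, a fine enough grid gives a path
with $\Psi\leq-a(t)-B(t)+2\epsilon$.

\begin{lemma}\label{lem:good}
(a) For $\beta\leq\beta_c$ and $a=\beta f$, w.h.p.\ the points that are not good
have exponentially small Gibbs measure. (b) For $\beta>\beta_c$, take the model
$f_q$ and $a=\chi_0tf_q'+y_0f_q$. There is $\delta>0$ such that w.h.p.\ every
local minimum with $h\leq-a_0+\delta$ is good.
\end{lemma}

\begin{proof}
(a) We use planting, as in Ref.~\cite{EMS}. The mean Boltzmann weight of the
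points that are not good is $e^{N\beta^2f(1)/2}=e^{NF}$ times the probability
that a fixed $\bz$ is not good after adding $-\beta f(\bz\cdot\bx)$ to $h(\bx)$.
Under this law $h(t\bz)$ concentrates at $-a(t)$. On $\mathcal B_t$, the
difference $h-h(t\bz)$ is a spherical model with mixture
$g(r)=f(t^2+(s-t^2)r)-f(t^2)$. By \eqref{eq:s}, $g'(1)\geq g''(1)$, so w.h.p.\
its local minima all have depth close to
$\sqrt{(s-t^2)f'(s)}\geq B-I(s)$. Thus $\bz$ is good w.h.p., and Markov's
inequality finishes the proof.

(b) Write $f$ for $f_q$. By \eqref{eq:concave}, for small $\delta$, w.h.p.\ all
the minima in question have $(a,\mu)$ close to $(a_0,\mu_0)$. Condition on $\bz$
being stationary with such values. Gaussian regression makes the mean of $h$ on
$\mathcal B_t$ close to $-a(t)$, and subtracts $\kappa(t)\,\bu\cdot\bu'/N$ from
the covariance of $h-h(t\bz)$. The band mixture now has
$g'(1)=g''(1)=(s-t^2)[f'(s)-\kappa]$, so its local minima have depth close to
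$B-I(s)$. Hence $\bz$ fails to be good with conditional probability at most
$e^{-cN}$, where $c$ is independent of small $\delta$. By (iv) and
\eqref{eq:concave}, the mean number of such minima is at most
$e^{N(y_0\delta-c/2)+o(N)}$. This is exponentially small for small $\delta$.
\end{proof}

\paragraph{The centers of typical points.}

The next lemma is a variant of Subag's TAP decomposition \cite{SubagFEL}. We
prove it because we need an exponential bound for a mixture with finitely many
terms.

\begin{lemma}\label{lem:center}
Let $\beta>\beta_c$ and $\epsilon>0$. There is $\alpha>0$ such that w.h.p.\ every
set $S$ of Gibbs measure at least $e^{-\alpha N}$ contains a point $\bz+\bu$ for
which, up to errors of size $\epsilon$, $|\bz|^2=q$, $\bz\cdot\bu=0$, and
$h(\bz+t\bu)=-a_0-\beta\tilde f(t)$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Choose, in order, a small $\eta$, an odd $k\geq3$ with
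$(q-\eta)^k<\frac12(1-m)q^k$, a large $n$, a small $\delta$, a small $\theta$,
and $\alpha\ll\theta$. Below, $o(1)$ denotes errors made arbitrarily small by
these choices.

We first find large overlaps inside $S$. Let $h'$ be an independent field with
covariance $(\bx\cdot\bx')^k/N$. Let $\nu_\vartheta$ be the probability measure
on $S$ with weight $e^{N(-\beta h+\sqrt\vartheta h')}$, and $L(\vartheta)$ its
free energy averaged over $h'$. W.h.p.\ $L(0)\geq F-2\alpha$ for all admissible
$S$. Enlarging $S$ to the sphere and using the unperturbed minimizer as a trial
measure in \eqref{eq:CS} gives
$L(\theta)\leq F+\frac\theta2[1-(1-m)q^k]+\alpha$. Gaussian integration by parts
gives $L'=\frac12[1-\overline{\langle(\bx\cdot\bx')^k\rangle}]$, where the
brackets average over two samples from $\nu_\vartheta$. Hence there are
$\vartheta\leq\theta$ and a realization of $h'$, bounded independently of $N$,
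with $\langle(\bx\cdot\bx')^k\rangle\geq\frac23(1-m)q^k$. Call this measure
$\nu$. Its density is at most $e^{N[-\beta h-F+o(1)]}$, and two samples from it
have overlap at least $q-\eta$ with probability at least $\frac16(1-m)q^k$.

Take two groups of samples from $\nu$, of large fixed size. By Jensen's
inequality, all overlaps between the groups are at least $q-\eta$ with
probability bounded below independently of $N$. By Ramsey's theorem, each group
contains $n$ points whose mutual overlaps lie in one cell of a grid of spacing
$\delta$. The averages of these two $n$-tuples have inner product at least
$q-\eta$, so one of them has squared norm at least $q-\eta$. Thus, for some grid
value $r\geq q-2\eta$, the set $\Omega_r$ of $n$-tuples with all mutual overlaps
within $\delta$ of $r$ has $\nu^{\otimes n}$-measure bounded below. Since $h$ is
bounded, $r$ stays away from 1. The volume of $\Omega_r$ is
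$\exp\{nN[\frac12\log(1-r)+o(1)]\}$, by its Gram determinant.

For a tuple in $\Omega_r$, let $\bz$ be its average and $\bu_i=\bx_i-\bz$. As
$\delta\to0$, $\bz\cdot\bu_i\to0$ and
$\bu_i\cdot\bu_{i'}\to(1-r)(\delta_{ii'}-1/n)$. Expand
$h(\bz+t\bu_i)=h(\bz)+\sum_{j\geq1}t^je_{ij}$, and note that $\sum_ie_{i1}=0$.
For a fixed tuple, the $e_{ij}$ with $2\leq j\leq\deg f$ are Gaussian. Expanding
$f$ shows that $N$ times their covariance matrix is, within $o(1)$ in operator
norm, diagonal with entries $V_j=f^{(j)}(r)(1-r)^j/j!$. Put
$Q=\frac1n\sum_{i,j\geq2}(e_{ij}+\beta V_j)^2/V_j$. A Gaussian integral and
Markov's inequality show that w.h.p., for each grid value $r$,
\begin{multline}
  \frac1{nN}\log\int_{\Omega_r}
  e^{-\beta N\sum_{i,j\geq2}e_{ij}+nNQ/4}\\
  \leq\tfrac12\log(1-r)+\tfrac12\beta^2\sum\nolimits_{j\geq2}V_j+o(1).
\end{multline}
Combined with the density bound on $\nu$, this yields a tuple in $S^n$ with
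\begin{equation}\label{eq:three}
  \tfrac14Q+\beta[h(\bz)+\mathcal E(r)]+[F-\mathcal T(r)]\leq o(1),
\end{equation}
where $\mathcal T=\beta\mathcal E+\frac12\log(1-r)
+\frac12\beta^2[f(1)-f(r)-(1-r)f'(r)]$.

By \eqref{eq:CS}, $\mathcal T(q)=F$. For $r>q$, \eqref{eq:stable} gives
\begin{equation}
  \mathcal T'=\frac\beta2\,[\ell-\beta(1-r)]
  \Big[f''-\frac1{\beta(1-r)\ell}\Big]<0 .
\end{equation}
With (iii), each of the three terms in \eqref{eq:three} is therefore at least
$-o(1)$, so each is $o(1)$. This gives $r=q+o(1)$, $h(\bz)=-a_0+o(1)$ and
$Q=o(1)$. Finally, $\sum_ie_{i1}^2$ is bounded independently of $n$, because
$\nabla h$ and the Gram matrix of the $\bu_i$ are bounded. Some $i$ therefore has
$e_{i1}=o(1)$ and $e_{ij}=-\beta V_j+o(1)$ for all $j\geq2$. At $r=q$,
$\sum_{j\geq2}V_jt^j=\tilde f(t)$.
\end{proof}

\paragraph{Proof of the theorem.}

Fix $E\in(E_*,0)$ and $\beta$ with $E=-F'(\beta)$. We first relate the two
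ensembles. At a given point, $h$ and its tangential gradient are independent
Gaussians. The set where this gradient has norm below $2b$ thus has mean
Boltzmann weight, and mean $\delta(h-E)d\bx$ measure, at most $[O(b)]^N$. We fix
$b$ so small that w.h.p.\ these are exponentially smaller than $e^{NF}$ and
$e^{N(F+\beta E)}$, respectively.

Where the gradient exceeds $b$, the field $\nabla h/|\nabla h|^2$ on the sphere
has divergence $O(N/b^2)$. Its flow between levels a small distance $\delta$
apart changes their measure by at most a factor $e^{O(N\delta/b^2)}$. Since $F$
is differentiable, the Gibbs measure concentrates on $|h-E|\leq\delta$ for every
$\delta>0$. The level $E$ therefore has total measure at least
$e^{N(F+\beta E)-o(N)}$. It follows that for each $\alpha>0$ there is $c>0$ with
the following property. W.h.p., any subset of the level set with microcanonical
measure at least $e^{-cN}$, flowed up or down by at most $1/N$ in $h$, sweeps out
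a set $S$ of Gibbs measure at least $e^{-\alpha N}$ on which the gradient exceeds
$b$.

We claim that, for small $\alpha$, every $S$ swept out downward contains a point
with an escape path. Fix $\rho$ as in Lemma~\ref{lem:escape}.

If $\beta\leq\beta_c$, then $S$ contains a good point by
Lemma~\ref{lem:good}(a). Points of its path at distance at least $\rho$ from it
have $1-t\geq\rho^2/2$. By \eqref{eq:critRS} this is an escape path, for some
$d>0$ and small enough $\epsilon$.

If $\beta>\beta_c$, take the point $\bz+\bu\in S$ given by
Lemma~\ref{lem:center}. Along the segment to $\bz$,
\begin{equation}
  \Psi-E=\beta[\tilde f(1)-\tilde f(t)]-I(q+(1-q)t^2)+O(\epsilon).
\end{equation}
By Lemma~\ref{lem:segment}, the leading part is negative for $t<1$. Adjust the
squared radius of $\bz$ to $q$, and descend on that sphere to a local minimum.
Its energy is at most $-a_0+O(\epsilon)$, so it is good by
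Lemma~\ref{lem:good}(b) once $\epsilon$ is small. Continue through its bands to
the origin. Inside this sphere, $\Psi$ equals the corresponding function of the
model $f_q$ minus $I(q)$. By \eqref{eq:critRSB}, the whole is an escape path.

By Lemma~\ref{lem:escape}, all points with escape paths lie in one component of
$\{h\leq E\}$. The part of the level set outside this component must have
microcanonical measure below $e^{-cN}$. Otherwise its downward sweep, which is
also outside the component, would contain a point with an escape path.

The superlevel set is simpler. Let $h_p$ be the part of $h$ of degree $p$.
Deleting $h_p$ cannot increase the mean free energy, by Jensen's inequality. So
w.h.p.\ the set $\{h_p>\epsilon\}$ has Gibbs measure at most
$e^{-\beta\epsilon N/2}$. Every $S$ swept out upward therefore contains a point
with all $h_p\leq\epsilon$. There $h(t\bx)\geq E-O(\epsilon)$ for
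$t\in[0,1]$, and the radial segment is an escape path for the field $-h$ at
level $-E$. As before, all but an exponentially small part of the level set lies
in one component of $\{h\geq E\}$.

The sublevel and superlevel sets are closed and semialgebraic, and they cover the
sphere, whose first homology vanishes for $N\geq3$. By the Mayer--Vietoris
sequence, two points of their intersection that are connected in both sets are
connected in the intersection. The intersection is the level set, which proves
the theorem.\qed

\end{document}
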